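\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\kopt}{\textsc{$k$-opt Optimization}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}

\begin{document}
\title{Improving TSP tours using determinants and common prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-move turns a traveling salesman tour into another tour by exchanging $k$ of its edges. Cygan, Kowalik and Soca{\l}a showed how to find the best $k$-move in time $O(n^{(1/4+\epsilon_k)k})$, where $\epsilon_k\to0$. Gaspers recently lowered the constant $1/4$ to $253/1215\approx0.2082$.

We show that for polynomially bounded weights the exponent is sublinear in $k$. For every fixed $k$ and integer weights at most $W$, the best $k$-move can be found in time $n^{O(k\sqrt{\log\log k/\log k})}\cdot\tilde O(W)$ and additional space $\tilde O(W)$. For arbitrary real weights we obtain time $O(n^{(1/6+\epsilon_k)k})$, and for $k=5$ we improve the running time from $O(n^{3.4})$ to $O(n^3)$. All three algorithms are deterministic.
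\end{abstract}

\section{Introduction}

An instance of the Traveling Salesman Problem (TSP) is a complete graph on $n$ vertices with edge weights $w$, and a \emph{tour} is a Hamiltonian cycle. A \emph{$k$-move} replaces $k$ edges of a tour $H$ by $k$ edges so that the result is again a tour. Its \emph{gain} is the decrease in weight. The $k$-opt heuristic repeatedly applies $k$-moves of positive gain. We study a single step of this heuristic: in \kopt{} we are given $H$ and have to find a $k$-move of maximum gain.

Exhaustive search takes time $O(n^k)$. De~Berg, Buchin, Jansen and Woeginger~\cite{BBJW} improved this to $O(n^{\lfloor 2k/3\rfloor+1})$. Cygan, Kowalik and Soca{\l}a~\cite{CKS} combined tree decompositions with a partition of the tour into buckets. They obtained time $O(n^{(1/4+\epsilon_k)k})$ and space $O(n^{(1/8+\epsilon_k)k})$, where $\epsilon_k\to0$, as well as time $O(n^{3.4})$ for $k=5$. For inputs of bounded degree, Bonnet, Iwata, Jansen and Kowalik~\cite{BIJK} reached the constant $23/135$. The best constant for general inputs that we know of is $253/1215$. It is due to Gaspers~\cite{Gaspers}, who used new pathwidth bounds in the bucketing argument.

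Guo, Hartung, Niedermeier and Such\'y~\cite{GHNS} excluded time $n^{o(k/\log k)}$ under the Exponential Time Hypothesis. Two recent manuscripts, by OpenAI~\cite{OpenAI} and Anthropic~\cite{Anthropic}, report a refutation of that hypothesis. Their methods evaluate sparse Boolean constraint networks with $N$ variables in time $2^{O(N/\sqrt{\log N})}$, provided that each constraint involves at most $N^{9/10}$ variables (see~\cite[Theorem~2.2]{KKN}). This statement does not cover \kopt{} for fixed $k$, where each constraint involves a constant fraction of the $\Theta(k\log n)$ bits that describe a move.

\heading{Our Results}
Our main result is an algorithm with exponent $o(k)$ for integer weights bounded by a fixed polynomial in $n$, or even by $n^{o(k)}$ (Theorem~\ref{thm:main}). Its time and space are nearly linear in the largest weight. Our second algorithm makes no assumption on the weights and lowers the constant in the exponent to $1/6$ (Theorem~\ref{thm:sixth}). These two results concern large $k$. For $k=5$ we give a simple cubic algorithm (Theorem~\ref{thm:five}). Table~\ref{tab:results} compares the bounds.

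One would like to have exponent $o(k)$ for arbitrary weights. We do not achieve this, and it remains open.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
case & previous algorithm & our algorithm\\
\midrule
weights in $\{0,\ldots,W\}$ & $O(n^{(253/1215+\epsilon_k)k})$ \cite{Gaspers} & $n^{O(k\sqrt{\log\log k/\log k})}\cdot\tilde O(W)$\\
arbitrary weights & $O(n^{(253/1215+\epsilon_k)k})$ \cite{Gaspers} & $O(n^{(1/6+\epsilon_k)k})$\\
arbitrary weights, $k=5$ & $O(n^{3.4})$ \cite{CKS} & $O(n^3)$
\end{tabular}
\caption{Running times for \kopt.}\label{tab:results}
\end{table}

\heading{Our Approach}
For bounded weights we write the generating function of the gains as the value of a network with $k$ vertices. We place this network in a hypercube and express the consistency of its wires by a determinant. The matrix in this determinant is the sum of a low-rank matrix and a matrix that connects only nearby points. Consequently, every surviving term of the determinant has few wires crossing some coordinate cut. Different terms use different cuts, which is why treewidth does not limit the algorithm.

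The discovery that sparse networks can be evaluated in subexponential time belongs to~\cite{OpenAI,Anthropic}, and we claim no priority for it. We prove the variant that we need from scratch (Theorem~\ref{thm:network}). We know those manuscripts only through later accounts~\cite{HM,KKN}, so our proof may overlap with theirs. The recursion on cliques described in~\cite{HM} has a slightly better rate and may well remove our factor $\sqrt{\log\log k}$. Our matrix decomposition uses the interpolation idea of Alman and Williams~\cite{AW}.

For arbitrary weights we replace the single bucket size of~\cite{CKS} by all sizes at once. We guess only the lengths of the common binary prefixes of consecutive indices, and treat the bits as variables of a dynamic program. This is the decomposition behind range trees, which were used for $k$-moves in~\cite{BIJK}. The program needs an order of the added edges that is good at all scales simultaneously. We obtain it by sweeping a threshold through correlated Gaussian labels, a method introduced for pathwidth by Gaspers~\cite{Gaspers} and for bisections by Lyons~\cite{Lyons}. What is new is the adaptation of the labels to a nested family of partitions.

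\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $\log=\log_2$. The integer $k\ge3$ is fixed. Running times may hide factors depending on $k$, but the constants hidden in exponents are absolute. The notation $\tilde O(b)$ hides factors polylogarithmic in $b$ and $n$.

\subsection{Connection patterns and embeddings}

We follow~\cite[Section~2.1]{CKS}. Let $e_1,\ldots,e_n$ be the edges of $H$ in order. An \emph{embedding} is an increasing function $f:[k]\to[n]$; it selects the removed edges $e_{f(1)},\ldots,e_{f(k)}$. We call the elements of $[k]$ \emph{positions} and the elements of $[2k]$ \emph{ports}. Ports $2i-1$ and $2i$ belong to position $i$ and stand for the two endpoints of $e_{f(i)}$, in the order of the tour.

A \emph{connection pattern} is a perfect matching $M$ on the ports. Each pair of $M$ specifies an added edge. We denote by $\gain_M(f)$ the weight of the removed edges minus the weight of the added edges, with the convention $w(vv)=0$.

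The $k$-moves are exactly the moves described by pairs $(f,M)$ in which $M$ is \emph{valid}, and validity depends on $M$ alone~\cite{CKS}. The number of patterns depends only on $k$. Hence it suffices to maximize $\gain_M(f)$ for one fixed $M$.

\subsection{Networks}

A \emph{network} over an alphabet $\Sigma$ is a directed multigraph, possibly with loops, whose arcs are called \emph{wires}. Every wire has two \emph{ends}, a tail and a head. Every vertex $v$ has a \emph{table} $T_v$, which is an integer-valued function of the symbols on the ends at $v$. The \emph{value} of the network is the sum of $\prod_vT_v$ over all ways of assigning one symbol to each wire.

For matrices $X,Y$ with row set $A$ and column set $B$, where $|A|=|B|$, we use the standard expansion
\begin{equation}\label{eq:laplace}
\det(X+Y)=\sum_{\substack{I\subseteq A,\ J\subseteq B\\|I|=|J|}}\pm\det X[I,J]\,\det Y[A\setminus I,B\setminus J].
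\end{equation}
The signs do not depend on the entries, and the empty determinant equals $1$.

\subsection{Gaussian variables}

We use Slepian's inequality~\cite{Slepian}. Let $X$ and $Y$ be jointly Gaussian vectors with standard normal coordinates such that $\mathbb E X_iX_j\ge\mathbb E Y_iY_j$ for all $i,j$. Then $\Pr[\max X_i\le\tau]\ge\Pr[\max Y_i\le\tau]$ for every $\tau$. By symmetry, also $\Pr[\min X_i>\tau]\ge\Pr[\min Y_i>\tau]$.

Let $\Phi$ be the standard normal distribution function, and let $m_s$ be the expected maximum of $s$ independent standard normal variables. The classical tables~\cite{Harter} give
\[m_2<0.565,\qquad m_4<1.030,\qquad m_6<1.268,\qquad m_8<1.424.\]

\begin{lemma}\label{lem:gauss}
Let $X_1,\ldots,X_s$ be jointly Gaussian standard normal variables with pairwise correlations at least $r>0$. Then for every $\tau$,
\[\Pr[\min X_i\le\tau<\max X_i]\le2\Phi\left(m_s\sqrt{\frac{1-r}{r+(1-r)/s}}\right)-1.\]
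\end{lemma}

\begin{proof}
By Slepian's inequality we may assume that $X_i=\sqrt r\,G_0+\sqrt{1-r}\,G_i$ for independent standard normal $G_0,\ldots,G_s$. The average $\bar X$ has variance $\sigma^2=r+(1-r)/s$ and is independent of the differences $X_i-\bar X$. Given these differences, the event says that $\bar X$ lies in an interval of length $\Delta=\max X_i-\min X_i$. This has probability at most $2\Phi(\Delta/(2\sigma))-1$, which is concave in $\Delta\ge0$. Since $\mathbb E\Delta=2m_s\sqrt{1-r}$, the claim follows from Jensen's inequality.
\end{proof}

\section{The algorithm for bounded weights}

Most of this section is devoted to the following theorem.

\begin{theorem}\label{thm:network}
Consider a network over $[n]$ with at most $k$ vertices, in which all in-degrees and out-degrees are at most $3$. Suppose that every table entry has at most $b$ bits and can be computed in time $\tilde O(b)$. Then the value of the network can be computed in time $n^{O(k\sqrt{\log\log k/\log k})}\cdot\tilde O(b)$ and space $\tilde O(b)$.
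\end{theorem}

\subsection{Basic setup}

We put
\[d=\lceil\log k\rceil,\quad Q=\{0,1\}^d,\quad N=2^d,\quad D=\lceil2\sqrt{d\ln d}\,\rceil,\quad\delta=\frac{2D}d,\quad h=\lceil\log d\rceil.\]
Thus $N<2k$ and $\delta=O(\sqrt{\log\log k/\log k})$. For $k$ below any absolute constant, Theorem~\ref{thm:network} follows by exhaustive summation. So we assume that $4/d\le\delta\le1$ and $h\le d/2$.

Call a network \emph{uniform} if its vertex set is $Q$, its alphabet is $[d]$, and all ordered pairs $(u,v)\in Q^2$, including those with $u=v$, are joined by the same number of wires.

\begin{lemma}\label{lem:uniform}
The network of Theorem~\ref{thm:network} can be replaced by a uniform network with the same value and $K$ wires, where $d^K=O(n^{12k})$. Its table entries have at most $b$ bits and can be computed in time $\tilde O(b)$.
\end{lemma}

\begin{proof}
Place the vertices at distinct points of $Q$ and give the remaining points the constant table $1$. Let $\ell$ be the least positive multiple of $N$ with $d^\ell\ge n$. Encode the elements of $[n]$ by strings in $[d]^\ell$ and replace every wire by $\ell$ wires over $[d]$. A table is zero whenever one of its strings encodes nothing.

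For every original wire $u\to v$ and every $z\in Q$, route $\ell/N$ of the new wires through $z$. That is, replace each of them by two wires $u\to z\to v$, and multiply $T_z$ by the indicator that these two wires carry the same symbol. An ordered pair of points now has at most $3\ell/N$ first hops and at most $3\ell/N$ second hops. Add dummy wires, each forced by the table at its tail to carry the symbol $1$, until every pair has exactly $6\ell/N$ wires.

None of these steps changes the value. We have $K=6\ell N$, so $d^K\le(nd^N)^{6N}=O(n^{12k})$.
\end{proof}

From now on we work with this uniform network. Note that $K=O(\log n)$. Let $A$ be the set of tails and $B$ the set of heads, both listed in the order of the wires. Every end is \emph{located} at a point of $Q$. Let $P$ be the $A\times B$ identity matrix, which matches the two ends of each wire.

For an $A\times B$ matrix $X$ and a function $x:A\cup B\to[d]$, let $X^x$ be obtained from $X$ by setting to zero all entries $(a,a')$ with $x(a)\ne x(a')$. Then $\det P^x$ equals $1$ if $x$ agrees on the two ends of every wire, and $0$ otherwise. Hence the value of the network is
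\begin{equation}\label{eq:value}
\val=\sum_{x:A\cup B\to[d]}\det P^x\prod_{v\in Q}T_v(x).
\end{equation}

A \emph{fixing of size $r$} is a function $\psi:I\cup J\to[d]$, where $I\subseteq A$, $J\subseteq B$ and $|I|=|J|=r$. If $x$ extends $\psi$, then the submatrix $X^x[I,J]$ depends only on $\psi$, and we denote it by $X^\psi$. Suppose that $I$ and $J$ must be chosen from given sets of size at most $K'$. Since $\sum_{r\le\delta K'}\binom{K'}r\le(e/\delta)^{\delta K'}$, the number of fixings of size at most $\delta K'$ is then at most
\begin{equation}\label{eq:count}
(e/\delta)^{2\delta K'}d^{2\delta K'}\le d^{4\delta K'}.
\end{equation}

\subsection{Making the wires short}

\begin{lemma}\label{lem:short}
We can write $P=L+R$ so that
\begin{itemize}
\item[(i)] $L_{aa'}=0$ whenever the locations of $a$ and $a'$ differ in more than $D$ coordinates, and
\item[(ii)] $\rank R^x\le\delta K$ for every $x:A\cup B\to[d]$.
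\end{itemize}
The entries of $L$ and $R$ belong to a finite set of rationals that depends only on $k$.
\end{lemma}

\begin{proof}
Identify $Q$ with $\mathbb F_2^d$. By uniformity, the wires can be partitioned into groups of size $N$, where each group consists of one wire $u\to u+s$ for every $u\in Q$, for some shift $s\in Q$. Index the tails and the heads of such a group by their locations. The corresponding block of $P$ is
\[P_s(u,v)=[v=u+s]=\frac1N\sum_{\xi\in Q}(-1)^{|\xi\wedge s|}(-1)^{\xi\cdot(u+v)},\]
where $\wedge$ is the coordinatewise product and $|\cdot|$ is the Hamming weight.

At most $D+1$ integers $t$ satisfy $\bigl|t-|s|/2\bigr|\le D/2$. Let $q$ be a rational polynomial of degree at most $D$ with $q(t)=(-1)^t$ for all of them, and put
\[L_s(u,v)=\frac1N\sum_{\xi\in Q}q(|\xi\wedge s|)(-1)^{\xi\cdot(u+v)}.\]
The function $\xi\mapsto q(|\xi\wedge s|)$ has degree at most $D$, so its Fourier coefficient $L_s(u,v)$ vanishes when $|u+v|>D$.

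The matrix $P_s-L_s$ is a sum of matrices of rank at most one, one for every $\xi$ with $\bigl||\xi\wedge s|-|s|/2\bigr|>D/2$. By Hoeffding's inequality there are at most $2e^{-D^2/(2d)}N\le2N/d^2$ such $\xi$.

Assemble $L$ from the blocks $L_s$ and put $R=P-L$. Then (i) holds and $\rank R\le2K/d^2$. Finally, $R^x$ is the sum over $c\in[d]$ of the matrices that keep only the rows and columns of $R$ on which $x$ equals $c$. So $\rank R^x\le2K/d\le\delta K$.
\end{proof}

\subsection{Recursion over subcubes}

To record how often each coordinate is crossed, we introduce indeterminates $z_1,\ldots,z_d$. Let $\hat L_{aa'}=L_{aa'}\prod_jz_j$, where $j$ ranges over the coordinates in which the locations of $a$ and $a'$ differ. Every entry of $\hat L$ has total degree at most $D$.

A subcube $C\subseteq Q$ has \emph{depth} $i$ if it is obtained by prescribing $i$ coordinates; the other coordinates are \emph{free}. Exactly $K_i=K/2^i$ tails and $K_i$ heads are located in $C$. Let $\varphi$ assign symbols to some of these ends, and let $A'$ and $B'$ be the sets of unassigned tails and heads in $C$. We define
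\[F(C,\varphi)=\sum_x\det\hat L^x[A',B']\prod_{v\in C}T_v(x)\ \in\ \mathbb Q[z_1,\ldots,z_d],\]
where $x$ ranges over the extensions of $\varphi$ to all ends in $C$. If $|A'|\ne|B'|$, we put $F(C,\varphi)=0$.

Apply~\eqref{eq:laplace} to $P^x=R^x+L^x$ in~\eqref{eq:value}. By Lemma~\ref{lem:short}(ii), all minors of $R^x$ of order greater than $\delta K$ vanish. Therefore
\begin{equation}\label{eq:top}
\val=\sum_{\psi\text{ of size at most }\delta K}\pm\det R^\psi\cdot F(Q,\psi)\big|_{z_1=\cdots=z_d=1}.
\end{equation}

\begin{lemma}\label{lem:rec}
If $C$ has depth $i<h$, then $F(C,\varphi)$ can be computed using at most $2d\cdot d^{4\delta K_i}$ evaluations of $F$ on subcubes of depth $i+1$.
\end{lemma}

\begin{proof}
We may assume that $|A'|=|B'|$. Take a free coordinate $j$, and let $C_0,C_1$ be the two halves of $C$ along $j$. Write $\hat L[A',B']=X+Y$, where $X$ holds the entries whose two ends lie in different halves and $Y$ holds the others. A square submatrix of $Y^x$ consists of one block for each half. If these blocks are square, its determinant is the product of their determinants, up to a sign depending only on the chosen rows and columns. Otherwise its determinant is zero. So~\eqref{eq:laplace} gives
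\begin{equation}\label{eq:split}
F(C,\varphi)=\sum_\psi\pm\det X^\psi\cdot F\bigl(C_0,(\varphi\cup\psi)|_{C_0}\bigr)\cdot F\bigl(C_1,(\varphi\cup\psi)|_{C_1}\bigr),
\end{equation}
where $\psi$ ranges over all fixings with domain in $A'\cup B'$.

If $\psi$ has size $r$, then $\det X^\psi$ is divisible by $z_j^r$. Hence the fixings of size at most $\delta K_i$ already determine the coefficient of every monomial of $F(C,\varphi)$ whose degree in $z_j$ is at most $\delta K_i$. We evaluate this part of~\eqref{eq:split} for every free $j$. By~\eqref{eq:count}, this takes at most $2d\cdot d^{4\delta K_i}$ evaluations of $F$.

Every monomial of $F(C,\varphi)$ has total degree at most $DK_i$, and there are at least $d/2$ free coordinates. So for some free $j$ its degree in $z_j$ is at most $2DK_i/d=\delta K_i$. We have thus found every coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
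We evaluate~\eqref{eq:top} by the recursion of Lemma~\ref{lem:rec}. At depth $h$ we use the definition of $F$, which has at most $d^{2K_h}\le d^{2\delta K}$ summands. The total number of summands at depth $h$ is at most
\[d^{4\delta K}\cdot\prod_{i<h}\bigl(2d\cdot d^{4\delta K_i}\bigr)\cdot d^{2\delta K}\le(2d)^hd^{14\delta K}=O(n^{168\delta k}),\]
and the other levels satisfy the same bound.

It remains to bound the cost of one summand. Our polynomials have $d$ variables and degree $O(\log n)$, so they have polylogarithmically many coefficients. The determinants have order $O(\log n)$ and are computed in polylogarithmic time by a division-free algorithm~\cite{Berkowitz}. Every coefficient is a signed sum of $2^{\tilde O(1)}$ products, each of at most $N$ table entries and at most $K$ entries of $L$ and $R$. Over a common denominator it therefore has $\tilde O(b)$ bits. With fast integer multiplication, one summand takes time $\tilde O(b)$.

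The recursion has depth $h$, and each level stores $O(d)$ polynomials and one fixing. So the space is $\tilde O(b)$.
\end{proof}

\subsection{An algorithm running in time $n^{o(k)}$}

\begin{theorem}\label{thm:main}
For every fixed $k$, \kopt{} with weights in $\{0,\ldots,W\}$, where $W\ge1$, can be solved in time $n^{O(k\sqrt{\log\log k/\log k})}\cdot\tilde O(W)$ and additional space $\tilde O(W)$.
\end{theorem}

\begin{proof}
Fix a valid pattern $M$, and let $Y$ be the least power of two greater than $n^k$. We build a network over $[n]$ on the vertex set $[k]$. Its \emph{order wires} form the cycle $1\to2\to\cdots\to k\to1$. Moreover, every pair of $M$ gives a wire from the position of its smaller port to the position of its larger port. All in-degrees and out-degrees are at most $3$.

The table $T_i$ is zero unless all wires leaving $i$ carry the same symbol, which we call $f(i)$. For $i>1$ it is also zero unless the incoming order wire carries a symbol smaller than $f(i)$. In the remaining case we put
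\[T_i=Y^{2W+w(e_{f(i)})-c_i},\]
where $c_i$ is the total weight of the at most two added edges whose wires enter $i$. These edges are determined by the symbols at $i$. The exponent lies between $0$ and $3W$, so the entries have $\tilde O(W)$ bits.

Assignments with a nonzero product correspond bijectively to embeddings. Hence the value of the network is $\sum_fY^{2kW+\gain_M(f)}$. There are fewer than $Y$ embeddings, so the place of the leading digit of this number in base $Y$ reveals the maximum gain. We compute the value by Theorem~\ref{thm:network}. To recover an optimal embedding, we determine $f(1),\ldots,f(k)$ one at a time by restricting the tables, which takes at most $kn$ further runs.
\end{proof}

\section{The algorithm for arbitrary weights}

In this section the weights are real numbers, which we only add, subtract and compare.

\subsection{Dynamic programming over common prefixes}

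Let $\ell=\lceil\log n\rceil$ and write each $f(i)-1$ as a string of $\ell$ bits, starting from the most significant one. The \emph{profile} of $f$ is the sequence $\lambda=(\lambda_1,\ldots,\lambda_{k-1})$, where $\lambda_i$ is the length of the longest common prefix of the $i$-th and the $(i+1)$-th string. There are at most $\ell^{k-1}=\tilde O(1)$ profiles, so we can handle each of them separately.

Fix $\lambda$. For $t\in[\ell]$, let $\mathcal B_t$ be the partition of $[k]$ into intervals obtained by cutting between $i$ and $i+1$ whenever $\lambda_i<t$. Note that $\mathcal B_{t+1}$ refines $\mathcal B_t$. A set $S\subseteq M$ \emph{splits} a set $B$ of positions if the pairs of $S$ cover some but not all of the ports of $B$. Let
\[\cost(S)=\frac1\ell\sum_{t=1}^\ell\bigl|\{B\in\mathcal B_t\mid S\text{ splits }B\}\bigr|.\]
The \emph{width} of a linear order of $M$ is the largest cost of an initial segment.

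\begin{lemma}\label{lem:dp}
Given an order of $M$ of width $\omega$, an embedding of maximum gain among those with profile $\lambda$ can be found in time $\tilde O(n^{\omega+2})$.
\end{lemma}

\begin{proof}
Introduce a Boolean variable $y_{t,B}$ for every $t\in[\ell]$ and $B\in\mathcal B_t$. It is the $t$-th bit of the strings of all positions in $B$. An assignment describes an embedding with profile $\lambda$ if and only if the string of every position $i$ satisfies three conditions: it encodes a number smaller than $n$; its bit $\lambda_i+1$ is $0$, if $i<k$; and its bit $\lambda_{i-1}+1$ is $1$, if $i>1$. Every embedding with profile $\lambda$ arises in this way.

For a pair $a\in M$, let $g_a$ be the sum of $w(e_{f(i)})$ over the even ports $2i\in a$, minus the weight of the edge added by $a$. We put $g_a=-\infty$ if the position of a port of $a$ violates one of the three conditions. Our task is to maximize $\sum_{a\in M}g_a$. The term $g_a$ involves only the at most $2\ell$ variables $y_{t,B}$ for which $B$ has a port in $a$.

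For an initial segment $S$, call $y_{t,B}$ \emph{live} if $S$ splits $B$. There are at most $\omega\ell$ live variables, and no other variable occurs both in a term from $S$ and in a term from $M\setminus S$. For every assignment of the live variables we store the maximum of $\sum_{a\in S}g_a$ over the other variables. To add the next pair $a$, we enumerate the live variables together with the variables of $g_a$. This gives at most $2^{(\omega+2)\ell}=O(n^{\omega+2})$ assignments. The table for $S=M$ holds the optimum, and an optimal embedding is recovered by backtracking.
\end{proof}

\subsection{Gaussian labels for nested partitions}

Any two classes of the partitions $\mathcal B_t$ are disjoint or nested. So they can be extended to a family $\mathcal H$ that consists of the leaf sets of the subtrees of a rooted binary tree with leaves $[k]$. We call the maximal members of $\mathcal H$ of size at most $4$ \emph{blocks}. The blocks partition $[k]$.

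\begin{lemma}\label{lem:labels}
There are jointly Gaussian standard normal variables $(X_a)_{a\in M}$ with the following properties.
\begin{itemize}
\item[(i)] For every $\tau$ and every $B\in\mathcal H$, the set $S_\tau=\{a\in M\mid X_a\le\tau\}$ splits $B$ with probability at most $|B|/6$.
\item[(ii)] Each $X_a$ is a function of at most $c$ members of a family of independent variables, and each member is used by at most $c$ labels $X_a$. Here $c$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose coefficients inside each block, then define the labels, and finally estimate the probabilities.

\heading{Coefficients}
We define $\alpha(p,g)\ge0$ for ports $p,g$ of the same block so that $\alpha(p,p)=1$ and $\sum_{g\ne p}\alpha(p,g)^2=1$. We then put
\[\rho(p,p')=\frac12\sum_g\alpha(p,g)\alpha(p',g).\]
In a block of size one all coefficients are $1$, so $\rho=1$.

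Up to renaming its positions, a larger block has one of the four tree shapes in Table~\ref{tab:beta}. In each of the matrices $\beta$ given there, the squares in every row sum to at most $3/8$. Scale the rows up so that these sums equal $3/8$, and call the result $\hat\beta$. If $p$ and $g$ are the two ports of one position, put $\alpha(p,g)=1/2$. If they belong to positions $i\ne j$, put $\alpha(p,g)=\hat\beta_{ij}$. Then $\sum_{g\ne p}\alpha(p,g)^2=\frac14+2\cdot\frac38=1$, as required.

For the two ports of one position we get $\rho=\frac12+\frac38=0.875$. For ports of positions $i\ne j$ we get
\[\rho(p,p')\ge\rho_{ij}:=\frac34(\beta_{ij}+\beta_{ji})+\sum_{l\ne i,j}\beta_{il}\beta_{jl}.\]
Table~\ref{tab:beta} lists lower bounds on these numbers. They show that any two ports of a set $B\in\mathcal H$ of size $s\le4$ satisfy $\rho\ge r_s$, where
\[(r_1,r_2,r_3,r_4)=(0.875,\ 0.85,\ 0.78,\ 0.68).\]

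\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|l}
shape & $\beta$ & lower bounds on $\rho_{ij}$\\
\midrule
$(12)$ & $\begin{pmatrix}0&.6\\.6&0\end{pmatrix}$ & $\rho_{12}\ge.9$\\
\midrule
$((12)3)$ & $\begin{pmatrix}0&.47&.39\\.47&0&.39\\.43&.43&0\end{pmatrix}$ & $\rho_{12}\ge.857$;\quad $\rho_{13},\rho_{23}\ge.817$\\
\midrule
$((12)(34))$ & $\begin{pmatrix}0&.465&.28&.28\\.465&0&.28&.28\\.28&.28&0&.465\\.28&.28&.465&0\end{pmatrix}$ & $\rho_{12},\rho_{34}\ge.854$;\quad all others $\ge.680$\\
\midrule
$(((12)3)4)$ & $\begin{pmatrix}0&.465&.33&.22\\.465&0&.33&.22\\.4&.4&0&.23\\.35&.35&.35&0\end{pmatrix}$ & \begin{tabular}{@{}l@{}}$\rho_{12}\ge.854$;\quad $\rho_{13},\rho_{23}\ge.784$;\\ $\rho_{14},\rho_{24},\rho_{34}\ge.705$\end{tabular}
\end{tabular}
\caption{Coefficients for blocks of size $2$, $3$ and $4$.}\label{tab:beta}
\end{table}

\heading{Labels}
Let $\bar p$ be the port matched to $p$ by $M$, and let $a(p)=\{p,\bar p\}$. Consider the following random walk on the ports. From $p$, choose a port $g\ne p$ of the same block with probability $\alpha(p,g)^2$, and move to $\bar g$. Let $\nu_p^t$ be the distribution after $t$ steps from $p$. Then $\nu_p^{t+1}=\sum_{g\ne p}\alpha(p,g)^2\nu^t_{\bar g}$.

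Let $\Lambda$ be an integer constant to be chosen below, and take independent standard normal variables $Z_1,\ldots,Z_{2k}$. Define
\[\mu_{a(p)}=\frac1{2\Lambda}\sum_{t=0}^{\Lambda-1}(\nu_p^t+\nu_{\bar p}^t),\qquad X_a=\sum_{u\in[2k]}\sqrt{\mu_a(u)}\,Z_u.\]
Since $\mu_a$ is a probability distribution, $X_a$ is standard normal. All correlations are nonnegative. Property (ii) holds because the walk makes fewer than $\Lambda$ steps, and each port has at most seven successors and seven predecessors.

Let $\eta_g=\frac1\Lambda\sum_{t=0}^{\Lambda-2}\nu_{\bar g}^t$, which is a measure of total mass $1-1/\Lambda$. The recurrence for $\nu$ gives the pointwise inequality $\mu_{a(p)}\ge\frac12\sum_g\alpha(p,g)^2\eta_g$, where $g$ ranges over all ports in the block of $p$, including $p$. For ports $p,p'$ of one block, the Cauchy--Schwarz inequality now yields
\begin{align*}
\mathbb E X_{a(p)}X_{a(p')}&=\sum_u\sqrt{\mu_{a(p)}(u)\,\mu_{a(p')}(u)}\\
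&\ge\sum_u\frac12\sum_g\alpha(p,g)\alpha(p',g)\eta_g(u)=\Bigl(1-\frac1\Lambda\Bigr)\rho(p,p').
\end{align*}

\heading{Probabilities}
A set of $s$ positions has $2s$ ports. For $2s$ variables with correlations at least $r_s$, Lemma~\ref{lem:gauss} gives the following bounds.
\[
\begin{array}{l|cccc}
s&1&2&3&4\\\hline
\text{the argument of $\Phi$ is less than}&0.207&0.424&0.659&0.950\\
\text{the probability is less than}&0.165&0.329&0.491&0.659
\end{array}
\]
By continuity, we can choose an absolute constant $\Lambda$ so that the last row remains valid for correlations $(1-1/\Lambda)r_s$, and so that a block of size one is split with probability less than $0.01$. This proves (i) for $|B|\le4$. For $|B|\ge6$ there is nothing to prove.

A set $B\in\mathcal H$ of size $5$ is the union of two blocks, of sizes $3$ and $2$ or of sizes $4$ and $1$. For $j=1,2$, let $x_j$ be the probability that all labels at the ports of the $j$-th block are at most $\tau$, and let $y_j$ be the probability that all of them exceed $\tau$. Correlations between the two blocks are nonnegative, so by Slepian's inequality $B$ is not split with probability at least $x_1x_2+y_1y_2$.

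By symmetry of the Gaussian distribution, $x_j\ge y_j$ if $\tau\ge0$, and $x_j\le y_j$ if $\tau\le0$. Thus $(x_1-y_1)(x_2-y_2)\ge0$, and
\[x_1x_2+y_1y_2\ge\tfrac12(x_1+y_1)(x_2+y_2)\ge\tfrac12\min(0.509\cdot0.671,\ 0.341\cdot0.99)>\tfrac16.\]
So $B$ is split with probability less than $5/6$.
\end{proof}

\subsection{An algorithm running in time $O(n^{(1/6+\epsilon)k})$ for $k$ large enough}

In the next lemma all hidden constants are absolute.

\begin{lemma}\label{lem:order}
For every pattern $M$ and every profile $\lambda$ there is an order of $M$ of width at most $k/6+O(k^{4/5})$.
\end{lemma}

\begin{proof}
For $B\in\mathcal H$, let $\kappa(B)$ be the fraction of levels $t\in[\ell]$ with $B\in\mathcal B_t$. Then $\sum_B\kappa(B)|B|=k$. Take the labels of Lemma~\ref{lem:labels} and put
\[U_\tau=\sum_{|B|\ge6}\kappa(B)+\sum_{|B|\le5}\kappa(B)\,[S_\tau\text{ splits }B].\]
We have $\cost(S_\tau)\le U_\tau$, and $\mathbb EU_\tau\le k/6$ by property (i). The second sum has at most $2k$ terms, all in $[0,1]$. Every position lies in at most five sets of this sum. So by property (ii) each term is independent of all but $O(1)$ other terms, and $U_\tau$ has variance $O(k)$.

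Let $m=\lceil k^{1/5}\rceil$ and $\tau_j=\Phi^{-1}(j/m)$ for $j=0,\ldots,m$. The number of labels in $(\tau_j,\tau_{j+1}]$ has mean $k/m$ and, again by (ii), variance $O(k)$. By Chebyshev's inequality, each of these counts and each $U_{\tau_j}$ exceeds its mean by more than $k^{4/5}$ with probability $O(k^{-3/5})$. There are $O(k^{1/5})$ such events, so for large $k$ some outcome avoids all of them. For bounded $k$ the lemma is trivial.

Sort $M$ by the labels of this outcome. Every initial segment is obtained from some $S_{\tau_j}$ by adding at most $2k^{4/5}$ pairs. Adding one pair affects at most two classes of each partition $\mathcal B_t$, so it increases the cost by at most $2$. Hence the width is at most $k/6+5k^{4/5}$.
\end{proof}

\begin{theorem}\label{thm:sixth}
For every fixed $k$, \kopt{} with arbitrary real weights can be solved in time $O(n^{(1/6+\epsilon_k)k})$, where $\epsilon_k=O(k^{-1/5})$.
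\end{theorem}

\begin{proof}
For every valid pattern and each of the $\tilde O(1)$ profiles, we find an order of minimum width by trying all $k!$ orders, and we apply Lemma~\ref{lem:dp}. The running time follows from Lemma~\ref{lem:order}.
\end{proof}

\subsection{A cubic algorithm for $k=5$}

For $k=5$ the order constraints can be handled directly by range maximum queries.

\begin{theorem}\label{thm:five}
\textsc{$5$-opt Optimization} with arbitrary real weights can be solved in time $O(n^3)$.
\end{theorem}

\begin{proof}
Fix a valid pattern $M$. Among the ten pairs of distinct positions, four are consecutive and at most five are joined by a pair of $M$. So some two positions $i,j$ are neither consecutive nor joined.

Write $\gain_M(f)=g_i+g_j+g_0$, where $g_i$ is $w(e_{f(i)})$ minus the weight of the added edges that use a port of $i$, and $g_j$ is defined likewise. Then $g_0$ depends on neither $f(i)$ nor $f(j)$. The term $g_i$ depends on $f(i)$ and on at most two other values of $f$, none of which is $f(j)$. For each choice of those values we tabulate $g_i$ as a function of $f(i)$. In time $O(n)$ we then build a structure that returns the maximum over any interval in constant time~\cite{GBT}. We do the same for $g_j$. This preprocessing takes time $O(n^3)$.

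Now enumerate the increasing values of $f$ on the other three positions, and put $f(0)=0$ and $f(6)=n+1$. The value $f(i)$ ranges over the integers strictly between $f(i-1)$ and $f(i+1)$. Both bounds are known, because $j\ne i\pm1$. The same holds for $f(j)$, and the two choices are independent. So two queries find the best extension or show that there is none.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{STOC}, 2017.
\bibitem{Anthropic} Anthropic (Claude). Manuscript on a subexponential algorithm for 3-SAT, October 2026.
\bibitem{BBJW} M.~de~Berg, K.~Buchin, B.~M.~P. Jansen and G.~Woeginger. Fine-grained complexity analysis of two classic TSP variants. In \emph{ICALP}, 2016.
\bibitem{Berkowitz} S.~J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inf. Process. Lett.}, 18:147--150, 1984.
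\bibitem{BIJK} \'E.~Bonnet, Y.~Iwata, B.~M.~P. Jansen and \L.~Kowalik. Fine-grained complexity of $k$-OPT in bounded-degree graphs for solving TSP. In \emph{ESA}, 2019. arXiv:1908.09325.
\bibitem{CKS} M.~Cygan, \L.~Kowalik and A.~Soca{\l}a. Improving TSP tours using dynamic programming over tree decompositions. In \emph{ESA}, 2017. arXiv:1703.05559.
\bibitem{GBT} H.~N. Gabow, J.~L. Bentley and R.~E. Tarjan. Scaling and related techniques for geometry problems. In \emph{STOC}, 1984.
\bibitem{Gaspers} S.~Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.
\bibitem{GHNS} J.~Guo, S.~Hartung, R.~Niedermeier and O.~Such\'y. The parameterized complexity of local search for TSP, more refined. \emph{Algorithmica}, 67:89--110, 2013.
\bibitem{HM} M.~Hajiaghayi and D.~Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.
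\bibitem{Harter} H.~L. Harter. Expected values of normal order statistics. \emph{Biometrika}, 48:151--165, 1961.
\bibitem{KKN} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{Lyons} R.~Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.}, 26:285--300, 2017.
\bibitem{OpenAI} OpenAI. Manuscript refuting the Exponential Time Hypothesis, October 2026.
\bibitem{Slepian} D.~Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.}, 41:463--501, 1962.
\end{thebibliography}

\end{document}
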